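\documentclass[12pt]{amsart}

\usepackage{fullpage}
\usepackage{amssymb, amsthm, hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Pic}{Pic}
\newcommand{\ui}{\underline{i}}
\newcommand{\uj}{\underline{j}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}

\begin{document}

\title[Automorphisms of BSDH-varieties]{Automorphisms of Bott-Samelson-Demazure-Hansen varieties: a short proof}
\author{Claude}
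\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a complex simple group of adjoint type, and let $Z(w,\ui)$ be the Bott-Samelson-Demazure-Hansen variety of a reduced expression $\ui$ of a Weyl group element $w$. Chary, Kannan and Parameswaran proved that $\Aut^0(Z(w,\ui))$ is an explicit parabolic subgroup of $G$ when $w$ is the longest element, and a quotient of such a subgroup when $G$ is simply laced. They also proved that it contains a copy of a Borel subgroup of $G$ exactly when $w^{-1}$ makes the highest root negative.

We give a short proof of their whole theorem, in all types. It uses no higher cohomology, and its main step is a single induction on highest weight vectors for $SL_2$.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $G$ is a simple complex algebraic group of adjoint type and rank $n$, with maximal torus $T$, root system $R$ and Weyl group $W$. Choose positive roots $R^+$, with simple roots $S=\{\alpha_1,\ldots,\alpha_n\}$ and simple reflections $s_1,\ldots,s_n$. We write $\alpha_0$ for the highest root and $w_0$ for the longest element of $W$. As in \cite{CKP}, $B\supset T$ is the Borel subgroup whose roots are the \emph{negative} ones. For $I\subset S$, the corresponding parabolic subgroup containing $B$ is $P_I$, so that $P_\emptyset=B$.

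Each reduced expression $w=s_{i_1}\cdots s_{i_r}$, recorded as $\ui=(i_1,\ldots,i_r)$, gives a resolution $Z(w,\ui)$ of the Schubert variety $X(w)=\overline{BwB/B}$. This is the Bott-Samelson-Demazure-Hansen variety, or BSDH-variety (see \cite{BS}, \cite{Dem1}, \cite{Han}). Chary, Kannan and Parameswaran \cite{CKP} studied the identity component $\Aut^0(Z(w,\ui))$ of its automorphism group, and showed in this way that the isomorphism class of $Z(w,\ui)$ can change with $\ui$. Their description uses the set
$$J(w,\ui)=\{\alpha_{i_l} : \alpha_{i_l}\text{ is orthogonal to }\alpha_{i_k}\text{ for every }k<l\}\subset S.$$

Let $\uj$ be any reduced expression of $w_0$ that begins with $\ui$. We prove the following statements, which make up the main theorem \cite[Theorem 7.3]{CKP} (see Theorem \ref{main}).

\begin{enumerate}
\item $\Aut^0(Z(w_0,\uj))\simeq P_{J(w_0,\uj)}$.
\item $P_{J(w,\ui)}$ is isomorphic to a closed subgroup of $\Aut^0(Z(w,\ui))$ exactly when $w^{-1}(\alpha_0)<0$, and the same is true of $B$. Under this condition $P_{J(w,\ui)}=P_{J(w_0,\uj)}$.
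\item For simply laced $G$, the condition $w^{-1}(\alpha_0)<0$ is equivalent to $\Aut^0(Z(w,\ui))\simeq P_{J(w,\ui)}$, and it implies $\Aut^0(Z(w,\ui))\simeq\Aut^0(Z(w_0,\uj))$.
\item The map on vector fields given by the projection $Z(w_0,\uj)\to Z(w,\ui)$ is the differential of a homomorphism $g_w:\Aut^0(Z(w_0,\uj))\to\Aut^0(Z(w,\ui))$.
\item For simply laced $G$, the homomorphism $g_w$ is onto.
\item $\Aut^0(Z(w,\ui))$ has rank at most $n$.
\end{enumerate}

The only earlier proof we know is the original one. It follows the vector fields through the tower of $\mathbb P^1$-bundles defining $Z(w,\ui)$. This requires the vanishing theorems of Kannan \cite{Kan}, the classification of indecomposable modules over a Borel subgroup of $SL_2$, and a study, weight by weight, of $H^0$ and $H^1$ of the relative tangent bundles \cite[Sections 3--6]{CKP}. Later work on rigidity, such as \cite{CK}, continues with these methods.

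We instead compare vector fields on $Z(w,\ui)$ directly with the Lie algebra $\fg$ of $G$. Both give sections of the pull-back of the tangent bundle $T_{G/B}$ to $Z(w,\ui)$, and two facts about these sections suffice.
\begin{itemize}
\item Modulo the sections coming from $\fg$, only negative short roots occur as weights (Proposition \ref{key}).
\item An element of $\fg$ lifts to a vector field on $Z(w,\ui)$ exactly when it lies in the Lie algebra of $P_{J(w,\ui)}$ (Proposition \ref{lift}).
\end{itemize}
We prove both from textbook facts on roots and flag varieties. No result of \cite{CKP} or \cite{Kan} is assumed.

Several ideas are nevertheless taken from those papers. The statement of Proposition \ref{key} is equivalent to \cite[Lemma 4.2]{CKP}, and its simply laced case is contained in \cite[Lemmas 3.4 and 3.5]{Kan}. Both papers argue by removing the first letter of $\ui$, and such reductions to $SL_2$ go back to Demazure \cite{Dem2}. Embedding the vector fields into sections of the pull-back of $T_{G/B}$, testing faithfulness on the lowest root space, and conjugating maximal tori in the proof of (2) all come from \cite{CKP}. The direct comparison with $\fg$ is modelled on the treatment of Schubert varieties in \cite[Theorem 4.2]{Kan} and \cite[Theorem 4.1]{NPS}. Finally, (4) is a case of Blanchard's lemma, which is applied to related varieties in \cite{BKa} and \cite{NPS}. What we add is the proofs of the two propositions, and the observation that they make the cohomology of the tower unnecessary.

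Section 2 sets up notation and two easy lemmas. Sections 3 and 4 prove the two propositions, and Section 5 deduces the theorem.

\section{Preliminaries}

Our references for Lie algebras and algebraic groups are \cite{Hum1} and \cite{Hum2}. Let $\fh$, $\fb$, $\fp_I$ be the Lie algebras of $T$, $B$, $P_I$. For $\beta\in R$, let $U_\beta$ be the root subgroup, and choose root vectors $x_\beta$ so that $h_\beta=[x_\beta,x_{-\beta}]$ is the coroot. Put $\langle\mu,\beta\rangle=\mu(h_\beta)$. The $\mu$-weight space of a $T$-module $V$ is $V_\mu$; thus $\fg_0=\fh$. We call a root \emph{short} if it is strictly shorter than $\alpha_0$. In particular, a simply laced group has no short roots.

For $\gamma\in S$, let $P_\gamma=P_{\{\gamma\}}$, let $L_\gamma\supset T$ be its Levi subgroup, and let $\omega_\gamma^\vee\in\fh$ be the fundamental coweight. The set $\supp(w)=\{\alpha_{i_1},\ldots,\alpha_{i_r}\}$ consists of the $\gamma\in S$ with $s_\gamma B\in X(w)$.

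By definition,
$$Z(w,\ui)=P_{\alpha_{i_1}}\times^B\cdots\times^B P_{\alpha_{i_r}}/B,$$
which is a point if $r=0$. It is an irreducible smooth projective variety, on which $P_{\alpha_{i_1}}$, and hence $B$, acts from the left. The equivariant morphism
$$\phi_w:Z(w,\ui)\longrightarrow G/B,\qquad [p_1,\ldots,p_r]\longmapsto p_1\cdots p_rB,$$
has image $X(w)$ and is an isomorphism over $BwB/B$ (see \cite[Section 2.2]{BKu}).

Write $Z=Z(w,\ui)$. The group $\Aut^0(Z)$ is algebraic, and its Lie algebra is
$$\fa_w:=H^0(Z,T_Z)$$
(see \cite[Lemma 3.4 and Theorem 3.7]{MO}). Here and below, we omit $\ui$ from subscripts. Since $Z$ is smooth, projective and rational, $\Pic(Z)$ is discrete, so $\Aut^0(Z)$ acts trivially on it. In particular $\Aut^0(Z)$ fixes a very ample class, and is therefore a linear algebraic group.

The next lemma is a special case of Blanchard's lemma (see \cite[Section 4.2]{BSU}).

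\begin{lemma}\label{descent}
Let $Y$ be the BSDH-variety of an initial segment $(i_1,\ldots,i_k)$ of $\ui$, and let $\pi:Z\to Y$ be the projection. There is a homomorphism of algebraic groups $g:\Aut^0(Z)\to\Aut^0(Y)$ with $\pi\circ a=g(a)\circ\pi$ for all $a$. Its differential is the natural map
$$H^0(Z,T_Z)\longrightarrow H^0(Z,\pi^*T_Y)=H^0(Y,T_Y).$$
\end{lemma}

\begin{proof}
The fibres of $\pi$ are BSDH-varieties, and $\sigma[p_1,\ldots,p_k]=[p_1,\ldots,p_k,1,\ldots,1]$ defines a section of $\pi$. Let $\mathcal L$ be an ample line bundle on $Y$ and let $a\in\Aut^0(Z)$. Then $(\pi a)^*\mathcal L\simeq\pi^*\mathcal L$ is trivial on each fibre of $\pi$, so $\pi a$ is constant on each fibre. Thus $g(a):=\pi a\sigma$ satisfies $\pi a=g(a)\pi$. This identity shows that the morphism $(a,y)\mapsto g(a)(y)$ is an action, and differentiating it gives the last assertion.
\end{proof}

When an algebraic group acts on a smooth variety, we attach to an element $x$ of its Lie algebra the vector field $p\mapsto\frac{d}{dt}\big|_{t=0}\exp(-tx)p$. This assignment is an equivariant homomorphism of Lie algebras. Applying it to $G/B$ and pulling back by $\phi_w$, we get a map
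$$\theta_w:\fg\longrightarrow M_w:=H^0(Z,\phi_w^*T_{G/B})$$
of finite dimensional $B$-modules. For $r>0$ it is a map of $P_{\alpha_{i_1}}$-modules. Its kernel consists of the elements whose vector fields vanish at all points of $X(w)$:
$$K_w:=\Ker(\theta_w)=\bigcap_{gB\in X(w)}\Ad(g)\fb .$$
In particular, $K_w$ is a $B$-submodule of $\fb$.

\begin{lemma}\label{kernel}
Let $w\in W$ and $\gamma\in S$.
\begin{enumerate}
\item If $\gamma\notin\supp(w)$, then $x_{-\gamma}$ and $\omega_\gamma^\vee$ belong to $K_w$.
\item If $\gamma\in\supp(w)$, then $x_{-\gamma}\notin K_w$, and $\gamma$ vanishes on $K_w\cap\fh$.
\item If $w^{-1}(\alpha_0)<0$, then $K_w=0$. Otherwise $x_{-\alpha_0}\in K_w$.
\end{enumerate}
\end{lemma}

\begin{proof}
Proof of (1): We have $X(w)\subset Q/B$, where $Q=P_{S\setminus\{\gamma\}}$. The radical of $Q$ is normal in $Q$ and lies in $B$, so it acts trivially on $Q/B$. Its Lie algebra contains $x_{-\gamma}$ and $\omega_\gamma^\vee$.

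Proof of (2): The vector field of $x_{-\gamma}$ does not vanish at $s_\gamma B\in X(w)$. If $h\in K_w\cap\fh$, then $\gamma(h)x_{-\gamma}=[x_{-\gamma},h]\in K_w$, so $\gamma(h)=0$.

Proof of (3): The line $\fg_{-\alpha_0}$ is the only $B$-stable line in $\fg$, so either $K_w=0$ or $x_{-\alpha_0}\in K_w$. The zero set of the vector field of $x_{-\alpha_0}$ is closed and $B$-stable. Hence it contains $X(w)$ if and only if it contains $wB$, that is, if and only if $w^{-1}(\alpha_0)>0$.
\end{proof}

\section{Sections of the tangent bundle of $G/B$ along $Z(w,\ui)$}

In this section we bound the cokernel of $\theta_w$. A highest weight vector for $L_{\alpha_{i_1}}$ is determined by its restriction to a smaller BSDH-variety, and this allows an induction on the length of $w$.

\begin{proposition}\label{key}
Every weight of $M_w/\theta_w(\fg)$ is a negative short root.
\end{proposition}

\begin{proof}
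If $r=0$, then $M_w=\fg/\fb$ and $\theta_w$ is onto. Let $r>0$, and put $\gamma=\alpha_{i_1}$, $u=s_\gamma w$ and $Z'=Z(u,(i_2,\ldots,i_r))$. Then $Z=P_\gamma\times^BZ'$, and $Z'$ is the fibre of $Z\to P_\gamma/B$ over the base point. Restriction to $Z'$ is a map of $B$-modules $M_w\to M_u$ that takes $\theta_w(x)$ to $\theta_u(x)$. Since $U_\gamma B/B$ is open in $P_\gamma/B$, the set $U_\gamma Z'$ is dense in $Z$. Therefore
\begin{equation}\label{dense}
\text{a $U_\gamma$-invariant element of $M_w$ that vanishes on $Z'$ is zero.}
\end{equation}

Choose an $L_\gamma$-stable complement to $\theta_w(\fg)$ in $M_w$, and let $V$ be a simple summand of it. Let $\xi\in V$ be a nonzero $U_\gamma$-invariant vector, $\mu$ its weight, and $m=\langle\mu,\gamma\rangle\geq0$. The weights of $V$ are $\mu,\mu-\gamma,\ldots,\mu-m\gamma$, and $x_{-\gamma}^{m+1}\xi=0$.

It is enough to show that $\mu$ is a negative short root. Indeed, in that case $\mu\neq\pm\gamma$, because $\mu<0$ and $m\geq0$. As $\mu$ is short, it follows that $m\leq1$. So the only weights of $V$ are $\mu$ and $s_\gamma(\mu)$, and both are negative short roots.

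Suppose that $\mu$ is not a negative short root. By induction, $\xi|_{Z'}=\theta_u(x)$ for some $x\in\fg_\mu$. Since $x_{-\gamma}\in\fb$ and $x_{-\gamma}^{m+1}\xi=0$, we have
\begin{equation}\label{y}
y:=(\ad x_{-\gamma})^{m+1}x\in K_u\subset\fb .
\end{equation}
We claim that $x$ can be chosen with $[x_\gamma,x]=0$. Assume that our first choice has $[x_\gamma,x]\neq0$. Then $\mu$ is zero or a root.

\smallskip
Case 1: $\mu=0$. Here $m=0$, $\gamma(x)\neq0$ and $y=\gamma(x)x_{-\gamma}$, so $x_{-\gamma}\in K_u$. By Lemma \ref{kernel}, $\gamma\notin\supp(u)$ and $\omega_\gamma^\vee\in K_u$. We may thus replace $x$ by $x-\gamma(x)\omega_\gamma^\vee$, which commutes with $x_\gamma$.

\smallskip
Case 2: $\mu\in R$. Since $m\geq0$, the weight $\mu+\gamma$ of $[x_\gamma,x]$ is a root strictly longer than $\mu$. So $\mu$ is short, and hence positive by our supposition. Then $\mu+\gamma$ is a positive root other than $\gamma$, and so $s_\gamma(\mu+\gamma)=\mu-(m+1)\gamma$ is a positive root. The root spaces of the $\gamma$-string through $\mu$ form a simple $L_\gamma$-module. Therefore $y$ is a nonzero vector of the positive weight $\mu-(m+1)\gamma$, contrary to \eqref{y}. So this case does not occur, and the claim is proved.

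\smallskip
With $x$ as in the claim, $\xi-\theta_w(x)$ is $U_\gamma$-invariant and vanishes on $Z'$. By \eqref{dense}, $\xi=\theta_w(x)$. This contradicts $V\cap\theta_w(\fg)=0$.
\end{proof}

\begin{corollary}\label{onto}
If $G$ is simply laced, or if $w=w_0$, then $\theta_w$ is surjective.
\end{corollary}

\begin{proof}
In the first case there are no short roots. In the second, $\phi_{w_0}$ is a birational morphism of smooth projective varieties, so $M_{w_0}=H^0(G/B,T_{G/B})$ by the projection formula. The cokernel of $\theta_{w_0}$ is then a $G$-module. Its weights form a $W$-stable set of negative roots, and such a set is empty.
\end{proof}

For $w=w_0$ this recovers the classical equality $H^0(G/B,T_{G/B})=\fg$ of Bott \cite{Bott}.

\section{Action of the parabolic subgroup $P_{J(w,\ui)}$ on $Z(w,\ui)$}

In this section we determine which elements of $\fg$ lift to $Z=Z(w,\ui)$. Put $J=J(w,\ui)$, and let $\uj$ be a reduced expression of $w_0$ beginning with $\ui$. The roots in $J$ are pairwise orthogonal, and $J\subset J(w_0,\uj)$. The following lemma rests on the well-known fact that interchanging adjacent commuting letters does not change a BSDH-variety.

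\begin{lemma}\label{action}
There is a unique action of $P_J$ on $Z(w,\ui)$ for which $\phi_w$ is equivariant. It extends the action of $B$, and the projection $Z(w_0,\uj)\to Z(w,\ui)$ is $P_J$-equivariant.
\end{lemma}

\begin{proof}
Since $\phi_w$ is birational onto its image, any subgroup of $G$ has at most one action on $Z$ that makes $\phi_w$ equivariant. This gives uniqueness, and compatibility with restriction to subgroups.

Let $I=\{\beta_1,\ldots,\beta_k\}$ be a set of pairwise orthogonal simple roots. The $2^k$ subwords of $s_{\beta_1}\cdots s_{\beta_k}$ are reduced expressions of the $2^k$ elements of the Weyl group of $P_I$. By the Bruhat decomposition, the multiplication map
\begin{equation}\label{mult}
P_{\beta_1}\times^B\cdots\times^BP_{\beta_k}\longrightarrow P_I
\end{equation}
is bijective. Both sides are smooth and irreducible, so it is an isomorphism.

Let $E=P_{\alpha_{i_1}}\times^B\cdots\times^BP_{\alpha_{i_r}}$. By \eqref{mult} with $k=2$, two adjacent factors with orthogonal roots may be interchanged. By the definition of $J$, we can thus move the first occurrence of each root of $J$ to the front. Now \eqref{mult} with $I=J$ gives $E\simeq P_J\times^BE'$, where $E'$ is formed from the remaining factors. This isomorphism respects the right $B$-actions and the multiplication maps to $G$. So left multiplication by $P_J$ on $E$ induces the required action on $Z=E/B$.

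Finally, $Z(w_0,\uj)=E\times^BF$, where $F$ is the BSDH-variety of the letters of $\uj$ that follow $\ui$. The action of $P_J$ on $E$ induces one on $E\times^BF$, for which both $\phi_{w_0}$ and the projection to $E/B$ are equivariant.
\end{proof}

Let $\psi_w:P_J\to\Aut^0(Z)$ be the resulting homomorphism. The differential of $\phi_w$ is injective on a dense open set, so it embeds $\fa_w$ in $M_w$ as a $B$-submodule. We regard $\fa_w$ as a subspace of $M_w$ from now on. The equivariance of $\phi_w$ then says that $d\psi_w$ is the restriction of $\theta_w$ to $\fp_J$.

\begin{proposition}\label{lift}
We have $\theta_w^{-1}(\fa_w)=\fp_J$. Hence there is an exact sequence of $T$-modules
\begin{equation}\label{exact}
0\longrightarrow K_w\longrightarrow\fp_J\xrightarrow{\ d\psi_w\ }\fa_w\longrightarrow M_w/\theta_w(\fg).
\end{equation}
\end{proposition}

\begin{proof}
The space $\fq=\theta_w^{-1}(\fa_w)$ consists of the $x\in\fg$ whose vector field on $G/B$ is $\phi_w$-related to a vector field on $Z$. Brackets of related vector fields are related. So $\fq$ is a subalgebra of $\fg$, and $\theta_w:\fq\to\fa_w$ is a homomorphism of Lie algebras. Since $\fq\supset\fp_J\supset\fb$, we have $\fq=\fp_I$ for some $I\supset J$. Let $\gamma\in I$; we must show that $\gamma\in J$.

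If $\gamma\notin\supp(w)$, then $\phi_w$ maps $Z$ into the smooth subvariety $P_{S\setminus\{\gamma\}}/B$. The vector field of $x_\gamma$ is not tangent to this subvariety at the base point $\phi_w[1,\ldots,1]$, which contradicts $x_\gamma\in\fq$. Hence there is a least $l$ with $\alpha_{i_l}=\gamma$.

Put $v=s_{i_1}\cdots s_{i_{l-1}}$, and let $\fa_w\to\fa_v$ be the homomorphism of Lemma \ref{descent} for the projection $Z\to Z(v,(i_1,\ldots,i_{l-1}))$. The kernel $\mathfrak k$ of the composite $\fq\to\fa_w\to\fa_v$ is an ideal of $\fq$. The projection is $B$-equivariant, so the composite agrees with $\theta_v$ on $\fb$, and $\mathfrak k\cap\fb=K_v$. By Lemma \ref{kernel}(1), $x_{-\gamma}\in\mathfrak k$. Hence
$$h_\gamma=[x_\gamma,x_{-\gamma}]\in\mathfrak k\cap\fh= K_v\cap\fh .$$
By Lemma \ref{kernel}(2), $\langle\alpha_{i_k},\gamma\rangle=0$ for all $k<l$. Thus $\gamma\in J$.
\end{proof}

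\section{The automorphism group of $Z(w,\ui)$}

We now read off the theorem from the sequence \eqref{exact}.

\begin{theorem}[{Chary, Kannan and Parameswaran \cite[Theorem 7.3]{CKP}}]\label{main}
Let $\ui$ be a reduced expression of $w\in W$, and let $\uj$ be any reduced expression of $w_0$ beginning with $\ui$.
\begin{enumerate}
\item $\psi_{w_0}:P_{J(w_0,\uj)}\to\Aut^0(Z(w_0,\uj))$ is an isomorphism.
\item The following conditions are equivalent, and they imply $P_{J(w,\ui)}=P_{J(w_0,\uj)}$:
\begin{enumerate}
\item[(a)] $w^{-1}(\alpha_0)<0$;
\item[(b)] $\psi_w$ is a closed embedding;
\item[(c)] $\Aut^0(Z(w,\ui))$ has a closed subgroup isomorphic to $P_{J(w,\ui)}$;
\item[(d)] $\Aut^0(Z(w,\ui))$ has a closed subgroup isomorphic to $B$.
\end{enumerate}
\item Let $G$ be simply laced. Then $\psi_w$ is surjective, and $\Aut^0(Z(w,\ui))\simeq P_{J(w,\ui)}$ exactly when $w^{-1}(\alpha_0)<0$. Under this condition $\Aut^0(Z(w,\ui))\simeq\Aut^0(Z(w_0,\uj))$.
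\item The map $f_w:\fa_{w_0}\to\fa_w$ given by the projection $Z(w_0,\uj)\to Z(w,\ui)$ is the differential of a homomorphism of algebraic groups $g_w:\Aut^0(Z(w_0,\uj))\to\Aut^0(Z(w,\ui))$.
\item For simply laced $G$, the homomorphism $g_w$ is surjective.
\item $\psi_w(T)$ is a maximal torus of $\Aut^0(Z(w,\ui))$. The rank of this group is $|\supp(w)|\leq n$.
\end{enumerate}
\end{theorem}

\begin{proof}
Write $A=\Aut^0(Z(w,\ui))$ and $J=J(w,\ui)$. We begin with (6) and (2).

\smallskip
Proof of (6): By Proposition \ref{key}, zero is not a weight of $M_w/\theta_w(\fg)$. So \eqref{exact} gives $(\fa_w)_0=d\psi_w(\fh)$. A torus of $A$ containing $\psi_w(T)$ has its Lie algebra in $(\fa_w)_0$, and therefore equals $\psi_w(T)$. Its dimension is $n-\dim(K_w\cap\fh)$, which is $|\supp(w)|$ by Lemma \ref{kernel}(1) and (2).

\smallskip
Proof of (2): Assume (a). Then $K_w=0$ by Lemma \ref{kernel}(3). So the kernel of $\psi_w$ is finite, and hence central in the connected group $P_J$. The centre of $P_J$ lies in $T$ and is killed by every root, so it is trivial because $G$ is adjoint. This proves (b). Moreover, $K_w=0$ forces $\supp(w)=S$, by Lemma \ref{kernel}(1). Each letter of $\uj$ after the first $r$ thus repeats an earlier letter, and $J(w_0,\uj)=J$.

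The implications (b)$\Rightarrow$(c)$\Rightarrow$(d) are clear.

Assume (d), and let $B'\subset A$ be a closed subgroup isomorphic to $B$. A maximal torus $T'$ of $B'$ has dimension $n$. By (6) and the conjugacy of maximal tori, we may conjugate $B'$ so that $T'=\psi_w(T)$. Since $B'\simeq B$, the torus $T'$ has $|R^+|$ distinct nonzero weights in $\Lie(B')$, no two of which are opposite. Composing with the surjection $T\to T'$, we get $|R^+|$ distinct nonzero weights of $T$ in $\fa_w$, no two of which are opposite.

By \eqref{exact} and Proposition \ref{key}, each of them is a weight of $\fp_J/K_w$ or a short root. In particular they are all roots, so they include one member of every pair $\{\beta,-\beta\}\subset R$. As $\alpha_0$ is not short, $\alpha_0$ or $-\alpha_0$ is a weight of $\fp_J/K_w$. Suppose that (a) fails. Then $x_{-\alpha_0}\in K_w$ by Lemma \ref{kernel}(3), so this weight is $\alpha_0$, and $x_{\alpha_0}\in\fp_J$. But $K_w=\Ker(d\psi_w)$ is an ideal of $\fp_J$, so it contains $(\ad x_{\alpha_0})^2x_{-\alpha_0}=-2x_{\alpha_0}$. This contradicts $K_w\subset\fb$.

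\smallskip
Proof of (1) and (3): Suppose that $w=w_0$ or that $G$ is simply laced. By Corollary \ref{onto} and \eqref{exact}, $d\psi_w$ is surjective. Since $A$ is connected, $\psi_w$ is surjective. All the remaining assertions follow from (2), because $w_0^{-1}(\alpha_0)<0$.

\smallskip
Proof of (4) and (5): Part (4) is Lemma \ref{descent}. By Lemma \ref{action}, we have $g_w(\psi_{w_0}(p))=\psi_w(p)$ for all $p\in P_J$. So $g_w$ is surjective whenever $\psi_w$ is, and (5) follows from (3).
\end{proof}

Two complements in \cite{CKP} follow quickly. The first describes the Lie algebra of $\Ker(g_w)$, and hence its identity component (compare \cite[Corollaries 7.2 and 7.4]{CKP}). We identify $\fa_{w_0}$ with $\fp_{J(w_0,\uj)}$, and write $\leq$ for the Bruhat order.

\begin{corollary}
Put $J_1=J(w_0,\uj)\setminus J(w,\ui)$. Then $\Ker(f_w)=K_w\oplus\bigoplus_{\gamma\in J_1}\fg_\gamma$. If $G$ is simply laced, then $K_w$ is spanned by the $\omega_\gamma^\vee$ with $\gamma\notin\supp(w)$, together with the $x_{-\beta}$ such that $v^{-1}(\beta)>0$ for all $v\leq w$.
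\end{corollary}

\begin{proof}
We have $\fp_{J(w_0,\uj)}=\fp_{J(w,\ui)}\oplus\bigoplus_{\gamma\in J_1}\fg_\gamma$, and $f_w$ restricts to $d\psi_w$ on the first summand. A root $\gamma\in J_1$ does not lie in $\supp(w)$. So the ideal $\Ker(f_w)$ contains $x_{-\gamma}$, and hence $x_\gamma$. This proves the first assertion.

The space $K_w$ is $T$-stable, and Lemma \ref{kernel} gives its zero weight space. The condition on $\beta$ says that the vector field of $x_{-\beta}$ vanishes at the $T$-fixed points of $X(w)$, so it is necessary for $x_{-\beta}\in K_w$. If $G$ is simply laced, then $\beta\in W\alpha_0$, so the zero set of this vector field is stable under a Borel subgroup $B_1\supset T$. Each $p\in X(w)$ lies in the $B_1$-orbit of a $T$-fixed point, and that point belongs to $\overline{Tp}\subset X(w)$. Hence the condition is also sufficient.
\end{proof}

\begin{corollary}
The parabolic subgroups that occur in Theorem \ref{main}(1) are exactly the $P_I$ with $I$ a nonempty set of pairwise orthogonal simple roots.
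\end{corollary}

\begin{proof}
Every $J(w_0,\uj)$ is such a set. Conversely, given $I$, list its elements first. Since the Dynkin diagram is connected, we can list the other simple roots after them so that each is adjacent to an earlier one. The resulting word is reduced, and any reduced expression $\uj$ of $w_0$ beginning with it has $J(w_0,\uj)=I$.
\end{proof}

{\bf Example:} In type $D_4$ we have $\dim B=16$, and $I$ can have one, two or three elements. So $\Aut^0(Z(w_0,\uj))$ takes each of the dimensions $17$, $18$ and $19$ as $\uj$ varies.

\end{document}
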